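\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate}
\usepackage[bookmarks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\kB}{\Bbbk(\mathcal{B})}
\newcommand{\kcB}{\Bbbk_c(\mathcal{B})}
\newcommand{\LB}{\mathcal{L}^2\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sbe}{\subseteq}
\newcommand{\spncl}{\overline{\operatorname{span}}\,}
\newcommand{\cstar}{$\mathrm{C}^*$-}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
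\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fell bundles as compressions]{Fell bundles as compressions of the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abadie, Buss and Ferraro that every Fell bundle over a locally compact group is weakly equivalent to the semidirect product bundle of a global action and strongly equivalent to that of a partial action. We write the fibres as $B_t=E^*\rho_tE$, where $\rho$ is a right regular representation and $E$ is a space of Hilbert space operators, and obtain both equivalences by multiplying operators. No separability or saturation is assumed, and the global action is the canonical one on the \cstar algebra of kernels.
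\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fell bundle $\B=(B_t)_{t\in G}$ over a locally compact group $G$ is a continuous analogue of a $G$-graded \cstar algebra \cite{FD}. The basic examples are the semidirect product bundles of global and partial actions, and one would like to know how far a general Fell bundle is from these. Exel \cite{ExTwisted} proved that a separable Fell bundle comes, after stabilisation, from a twisted partial action. For saturated bundles, equivalences with untwisted global actions are available even over groupoids; see \cite{Kumjian,BMZ,IKSW,Duwenig}. For non-saturated bundles over discrete groups the twist was removed by Sehnem, whose work is presented in \cite{ExBook}.

The case of arbitrary Fell bundles over locally compact groups was settled by Abadie, Buss and Ferraro \cite[Theorems~3.4 and~3.5]{ABF}. They consider the canonical action $\beta$ of $G$ on the \cstar algebra of kernels $\kB$ of \cite{Abadie}, and its restriction $\alpha$ to the ideal $\Kb(L^2(\B))$. Their theorem says that an explicit bundle $\LB$ is a weak equivalence between the semidirect product $\B_\beta$ and $\B$, and that an explicit subbundle of it is a strong equivalence between $\B_\alpha$ and $\B$. In their proof the operations are defined on sections and kernels, extended to the completions, and shown to satisfy the axioms by computations with integrals. The position of $\Kb(L^2(\B))$ inside $\kB$ is imported from \cite{Abadie}. The strong equivalence requires a further computation, of the ideals of $\Kb(L^2(\B))$ that correspond to the ideals $B_t^*B_t$ of $B_e$.

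Here we prove the same theorem by a shorter route. Represent $\B$ on a Hilbert space $H$. Sections of $\B$ then define operators $H\to L^2(G,H)$. If $E$ is the closure of the space of these operators and $\rho$ is the right regular representation, then
\[
E^*\rho_tE=B_t\qquad\text{and}\qquad EB_t\sbe\rho_tE .
\]
The weak equivalence has fibres $\rho_tE$ (Theorem~\ref{thm:weak}) and the strong one has fibres $EB_t$ (Theorem~\ref{thm:strong}). All operations are products of operators, so the algebraic identities, positivity and norm conditions need no verification. Continuity of the operations is deduced from the continuity of a convolution of two sections. The bundle of the partial action has fibres $EB_tE^*$, which makes strong fullness immediate. This argument is complete in Section~\ref{sec:main}, and it uses neither kernels nor coactions.

In Section~\ref{sec:kernels} we check that the actions and bundles so obtained are exactly those of \cite{ABF}. Only the definition of $\kB$ is needed: the structural facts that \cite{ABF} takes from \cite{Abadie} come out as by-products. Section~\ref{sec:enveloping} is a supplement on the existence and uniqueness of Morita enveloping bundles. For uniqueness, and only there, we use results of \cite{AF}, notably the transitivity of weak equivalence. No result of \cite{ABF} is used anywhere.

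Several ingredients have appeared before. The embedding of $L^2(\B)\otimes_{B_e}H$ in $L^2(G,H)$ is due to Ng, and the idea of translating it by $\rho$ is due to Exel, who used it to compare two reduced cross-sectional algebras; see \cite[Propositions~2.1, 3.1 and~3.2]{ExNote}. Our spaces $\rho_tE$ are the operator form of these translates, and as abstract Hilbert modules they occur in \cite{AbadieKernels}. For discrete $G$, the algebras $A$ and $I$ below are the smash product and the restricted smash product of \cite{ExBook}. The formula $EB_tE^*$ is a concrete version of a tensor product used by Kumjian \cite{Kumjian} in the saturated case. A faithful representation of $\kB$ closely related to ours was obtained from coaction theory by Buss and Echterhoff \cite[Proposition~3.10]{BE}. Our contribution is the derivation of the whole theorem from the two displayed relations.

\section{Fell bundles and equivalence bundles}\label{sec:prelim}

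Throughout, $G$ is a locally compact Hausdorff group with unit $e$. We integrate against a left Haar measure, and the modular function satisfies $\int F(st)\dd s=\Delta(t)^{-1}\int F(s)\dd s$. Banach bundles and Fell bundles (\cstar algebraic bundles) are those of \cite{FD}. We fix a Fell bundle $\B=(B_t)_{t\in G}$ and write $C_c(\B)$ for its space of compactly supported continuous sections.

\begin{notation}
A product of sets, such as $PQ$ or $P\rho_tQ$, stands for the closed linear span of the corresponding products of elements. For example, $B_eB_t=B_tB_e=B_tB_t^*B_t=B_t$.
\end{notation}

We use three textbook facts; see \cite[II.13, VIII.5 and VIII.16]{FD}.
\begin{enumerate}[(F1)]
\item Every element of $\B$ is a value of a section in $C_c(\B)$, and uniform limits of continuous sections are continuous.
\item For $f,g\in C_c(\B)$, the convolution $t\mapsto\int f(s)^*g(st)\dd s\in B_t$ is a continuous section.
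\item There are a Hilbert space $H$ and a multiplicative, $*$-preserving map $\pi\colon\B\to\Bb(H)$, linear and isometric on each fibre, such that $b\mapsto\pi(b)h$ is continuous for every $h\in H$.
\end{enumerate}
For (F3) one can take the representation induced from a faithful representation of $B_e$. We fix $\pi$ and omit it from the notation.

The following notions come from \cite{AF,ABF}.

\begin{definition}\label{def:equivalence}
Let $\A$ be another Fell bundle over $G$. A \emph{weak $\A$--$\B$ equivalence} is a Banach bundle $\X=(X_t)_{t\in G}$ with operations $ax$, $xb$, ${}_\A\la x,y\ra$ and $\la x,y\ra_\B$, for $a\in\A$, $b\in\B$ and $x,y\in\X$, subject to the following conditions.
\begin{enumerate}[(E1)]
\item $A_rX_s\sbe X_{rs}$, $X_rB_s\sbe X_{rs}$, ${}_\A\la X_r,X_s\ra\sbe A_{rs^{-1}}$ and $\la X_r,X_s\ra_\B\sbe B_{r^{-1}s}$.
\item The four operations are continuous.
\item The spaces ${}_\A\la X_t,X_t\ra$, $t\in G$, span a dense subspace of $A_e$, and the spaces $\la X_t,X_t\ra_\B$ span a dense subspace of $B_e$.
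\item On fibres the actions are bilinear, ${}_\A\la x,y\ra$ is linear in $x$ and $\la x,y\ra_\B$ is linear in $y$. Both inner products satisfy $\la x,y\ra^*=\la y,x\ra$, $\la x,x\ra\geq0$ and $\|\la x,x\ra\|=\|x\|^2$. Moreover,
\[
{}_\A\la ax,y\ra=a\,{}_\A\la x,y\ra,\quad \la x,yb\ra_\B=\la x,y\ra_\B\, b,\quad {}_\A\la x,y\ra z=x\la y,z\ra_\B .
\]
\end{enumerate}
The equivalence is \emph{strong} if ${}_\A\la X_t,X_t\ra=A_tA_t^*$ and $\la X_t,X_t\ra_\B=B_t^*B_t$ for every $t$. Inner products of sets also denote closed linear spans.
\end{definition}

\begin{remark}\label{rem:operators}
Suppose that $A_t\sbe\Bb(K)$, $X_t\sbe\Bb(H,K)$ and $B_t\sbe\Bb(H)$, with the operator norms and operations, and that the four operations above are the operator products $ax$, $xb$, $xy^*$ and $x^*y$. Then (E4) holds automatically. In this situation an element of a bundle is understood to be an operator together with its degree $t$, since different fibres may share operators. The bundle topologies need not come from the operator norm, so (E2) does require proof.
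\end{remark}

Given a Banach space $F$ and a set of continuous functions $G\to F$, let $F_t$ be the closed span of their values at $t$. Then $\{t:F_t\cap U\neq\emptyset\}$ is open for every open $U\sbe F$. Hence $(F_t)_{t\in G}$ is a Banach subbundle of the trivial bundle $F\times G$.

If $\beta$ is a continuous action of $G$ on a \cstar algebra $A$, its \emph{semidirect product bundle} $\B_\beta$ is $A\times G$ with the product topology and the operations
\[
(a\delta_r)(c\delta_s)=a\beta_r(c)\delta_{rs},\qquad (a\delta_r)^*=\beta_{r^{-1}}(a^*)\delta_{r^{-1}} .
\]
The \emph{restriction} of $\beta$ to a closed ideal $I$ is the partial action $\alpha$ with ideals $I\cap\beta_t(I)=I\beta_t(I)$. Its semidirect product $\B_\alpha$ is the Fell subbundle of $\B_\beta$ with fibres $I\beta_t(I)\delta_t$.

\section{The regular representation and Morita equivalence}\label{sec:main}

Let $K=L^2(G,H)$ and let $\rho$ be the right regular representation on $K$, that is, $(\rho_t\xi)(s)=\Delta(t)^{1/2}\xi(st)$. Each $f\in C_c(\B)$ defines a bounded operator
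\[
\hat f\colon H\to K,\qquad (\hat fh)(s)=f(s)h .
\]
Its adjoint is given by $\hat f^*\xi=\int f(s)^*\xi(s)\dd s$ for $\xi\in C_c(G,H)$. Let $E\sbe\Bb(H,K)$ be the norm closure of $\{\hat f:f\in C_c(\B)\}$.

\begin{lemma}\label{lem:relations}
For all $t\in G$,
\begin{equation}\label{eq:relations}
E^*\rho_tE=B_t\qquad\text{and}\qquad EB_t\sbe\rho_tE .
\end{equation}
The map $p\colon G\times E\times E\to\B$, $p(t,x,y)=x^*\rho_ty\in B_t$, is continuous.
\end{lemma}

\begin{proof}
Let $f,g\in C_c(\B)$ and $b\in B_t$, and define $fb\in C_c(\B)$ by $(fb)(s)=f(st^{-1})b$. Directly from the definitions,
\begin{equation}\label{eq:formulas}
\hat f^*\rho_t\hat g=\Delta(t)^{1/2}\int f(s)^*g(st)\dd s,\qquad
\hat f\,b=\Delta(t)^{-1/2}\rho_t\,\widehat{fb}.
\end{equation}
Thus $E^*\rho_tE\sbe B_t$ and $EB_t\sbe\rho_tE$.

Let $\varphi\in C_c(G)$ be real with $\int\varphi^2=1$. As its support shrinks to $e$, the element $(\widehat{\varphi f})^*\widehat{\varphi f}=\int\varphi(s)^2f(s)^*f(s)\dd s$ tends to $f(e)^*f(e)$. Since $f(e)\in B_e$ is arbitrary, $E^*E=B_e$. Therefore $B_t=E^*EB_t\sbe E^*\rho_tE$, which proves \eqref{eq:relations}.

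The section $p(\cdot,\hat f,\hat g)$ is continuous by (F2). Since $p$ is sesquilinear in $(x,y)$ and $\|p(t,x,y)\|\leq\|x\|\|y\|$, the section $p(\cdot,x,y)$ depends continuously on $(x,y)$ for the supremum norm. So all these sections are continuous, and $p$ is jointly continuous.
\end{proof}

We now define
\[
X_t=\rho_tE,\qquad \beta_t=\operatorname{Ad}\rho_t,\qquad I=EE^*,\qquad A=\spncl\bigcup_{t\in G}\beta_t(I).
\]
Then $\beta_t(I)=X_tX_t^*$, and \eqref{eq:relations} gives
\begin{equation}\label{eq:grading}
X_r^*X_s=B_{r^{-1}s},\qquad X_rB_s\sbe X_{rs},\qquad AX_s\sbe X_s .
\end{equation}
The third relation follows from the other two, as $X_rX_r^*X_s=X_rB_{r^{-1}s}\sbe X_s$. It implies $A\beta_s(I)\sbe\beta_s(I)$ for all $s$. Since $A$ and $I$ are closed and self-adjoint, $A$ is a $\beta$-invariant \cstar subalgebra of $\Bb(K)$ and $I$ is an ideal of $A$.

\begin{lemma}\label{lem:continuity}
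The map $m\colon E\times\B\to E$ given by $m(x,b)=\rho_t^{-1}xb$ for $b\in B_t$ is continuous, and $\beta$ is a continuous action on $A$.
\end{lemma}

\begin{proof}
For fixed $y\in E$, the \cstar identity gives
\[
\|m(x,b)-y\|^2=\bigl\|b^*(x^*x)b-b^*p(t,x,y)-p(t,x,y)^*b+y^*y\bigr\| .
\]
The right side is formed with $p$ and the operations of $\B$, so it is continuous in $(x,b)$. Choosing $y=m(x_0,b_0)$ shows that $m$ is continuous at $(x_0,b_0)$.

In particular, $\beta_t(xy^*)z=m\bigl(x,p(t^{-1},y,z)\bigr)$ is continuous in $t$ for $x,y,z\in E$. By linearity and uniform approximation, $t\mapsto\beta_t(a)c$ is continuous for all $a,c\in I$. Taking adjoints, so is $t\mapsto a\beta_t(c)$. Hence
\[
\|\beta_t(ac)-ac\|\leq\|ac-a\beta_{t^{-1}}(c)\|+\|\beta_t(a)c-ac\|\longrightarrow0\qquad\text{as }t\to e.
\]
The elements of $A$ with continuous orbit form a closed invariant subspace. It contains $II=I$, so it is all of $A$.
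\end{proof}

The map $a\delta_t\mapsto a\rho_t$ is isometric on fibres and preserves products and adjoints. We use it to regard the fibres of $\B_\beta$ as the operator spaces $A\rho_t$. We make $\X=(X_t)_{t\in G}$ a Banach bundle by identifying it with $E\times G$ through $(x,t)\mapsto\rho_tx$.

\begin{theorem}\label{thm:weak}
With the operator products, $\X$ is a weak $\B_\beta$--$\B$ equivalence.
\end{theorem}

\begin{proof}
For $a\in A$, $x,y\in E$ and $b\in B_s$, the four operations are
\begin{align*}
(a\rho_r)(\rho_sx)&=\rho_{rs}\,\beta_{rs}^{-1}(a)x, &
(\rho_rx)(\rho_sy)^*&=\beta_r(xy^*)\rho_{rs^{-1}},\\
(\rho_rx)b&=\rho_{rs}\,m(x,b), &
(\rho_rx)^*(\rho_sy)&=p(r^{-1}s,x,y).
\end{align*}
Since $AE\sbe E$, these formulas give (E1), and the two lemmas give (E2). Condition (E3) holds because $X_tX_t^*=\beta_t(I)$ and $X_t^*X_t=B_e$. Remark~\ref{rem:operators} gives (E4).
\end{proof}

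\begin{theorem}\label{thm:strong}
Let $\alpha$ be the restriction of $\beta$ to $I$. The spaces $Y_t=EB_t$ form a Banach subbundle $\Y$ of $\X$, and $\Y$ is a strong $\B_\alpha$--$\B$ equivalence with the inherited operations.
\end{theorem}

\begin{proof}
By \eqref{eq:relations}, $Y_t=EE^*\rho_tE=\rho_t\,\beta_{t^{-1}}(I)E$. So, inside $E\times G$, its fibres are the closed spans of the values of the continuous functions $t\mapsto\beta_{t^{-1}}(a)x$, with $a\in I$ and $x\in E$. Thus $\Y$ is a Banach subbundle.

Again by \eqref{eq:relations}, the fibre of $\B_\alpha$ over $t$ is
\[
C_t:=I\beta_t(I)\rho_t=I\rho_tI=EB_tE^* .
\]
As $E^*E=B_e$, we get
\[
C_rY_s=Y_rB_s=EB_rB_s\sbe Y_{rs},\qquad Y_rY_s^*=C_rC_s^*,\qquad Y_r^*Y_s=B_r^*B_s .
\]
This gives (E1). Taking $r=s$ gives the two conditions for a strong equivalence, and $r=s=e$ gives (E3). Conditions (E2) and (E4) are inherited from $\X$.
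\end{proof}

\section{Identification with the canonical action on the kernels}\label{sec:kernels}

We have shown that $\B$ is weakly equivalent to the bundle of a global action and strongly equivalent to that of a partial action. It remains to match our objects with those named in \cite{ABF}.

Let $L^2(\B)$ be the Hilbert $B_e$-module completion of $C_c(\B)$ for the inner product $\int f(s)^*g(s)\dd s$. By \eqref{eq:formulas} with $t=e$, the map $f\mapsto\hat f$ extends to an isomorphism of Hilbert modules $L^2(\B)\cong E$. The algebra $I$ acts on $E$ by composition, and $xy^*$ acts as the rank one operator $z\mapsto x\la y,z\ra$. The action is faithful, because $aE=0$ implies $aI=0$. Hence $I\cong\Kb(L^2(\B))$.

We recall the definition of the algebra of kernels \cite{Abadie}. Let $\kcB$ consist of the continuous compactly supported maps $k\colon G\times G\to\B$ such that $k(r,s)\in B_{rs^{-1}}$, with
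\begin{gather*}
(k*l)(r,s)=\int k(r,q)l(q,s)\dd q,\qquad k^*(r,s)=k(s,r)^*,\\
\|k\|_2^2=\iint\|k(r,s)\|^2\dd r\dd s .
\end{gather*}
Then $\kB$ is the enveloping \cstar algebra of the completion of this normed $*$-algebra. We write $\|\cdot\|_*$ for its norm, so $\|k\|_*\leq\|k\|_2$. In the \emph{canonical action}, $t\in G$ sends $k$ to the kernel $k^t(r,s)=\Delta(t)k(rt,st)$.

\begin{proposition}\label{prop:kernels}
The formula $(T_k\xi)(r)=\int k(r,s)\xi(s)\dd s$, for $k\in\kcB$ and $\xi\in C_c(G,H)$, defines an isomorphism $T\colon\kB\to A$. It carries the canonical action to $\beta$, and the kernel $(r,s)\mapsto f(r)g(s)^*$ to $\hat f\hat g^*$.
\end{proposition}

\begin{proof}
As for scalar kernels, $\|T_k\|\leq\|k\|_2$, $T_{k*l}=T_kT_l$, $T_{k^*}=T_k^*$ and $\rho_tT_k\rho_t^{-1}=T_{k^t}$. So $T$ extends to an equivariant $*$-homomorphism $\kB\to\Bb(K)$. The last assertion follows from the formula for $\hat g^*$.

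That $T$ is isometric follows from a spectral radius argument. For $k\in\kcB$, define the columns $k_s\colon H\to K$ by $(k_sh)(q)=k(q,s)h$, so that $\|k_s\|^2\leq\int\|k(q,s)\|^2\dd q$. For $l\in\kcB$ we have $(k^**l*k)(r,s)=(k_r)^*T_lk_s$, and therefore
\[
\|k^**l*k\|_2\leq\|T_l\|\,\|k\|_2^2 .
\]
With $l=(k*k^*)^n$ this yields
\[
\|k\|_*^{2n+2}=\|(k^**k)^{n+1}\|_*\leq\|T_k\|^{2n}\|k\|_2^2 .
\]
Taking $2n$-th roots and letting $n\to\infty$ gives $\|k\|_*\leq\|T_k\|$.

To find the range, let $\Gamma$ be the span of the kernels $(r,s)\mapsto f(rt)g(st)^*$, where $f,g\in C_c(\B)$ and $t\in G$. Such a kernel is sent to $\Delta(t)^{-1}\beta_t(\hat f\hat g^*)$, so $T(\Gamma)$ is a dense subspace of $A$. It suffices to show that $\Gamma$ is $\|\cdot\|_2$-dense in $\kcB$. This is the usual partition of unity argument (compare \cite{Abadie,ExNote}). The space $\Gamma$ is stable under multiplication by $\varphi(r)\psi(s)$ for $\varphi,\psi\in C_c(G)$. Its values at $(r,s)$ are dense in $B_{rs^{-1}}B_e=B_{rs^{-1}}$, as one sees by taking $t=s^{-1}$.

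Let $k\in\kcB$ be supported in $L\times L$ with $L$ compact, let $L'$ be a compact neighbourhood of $L$, and let $\varepsilon>0$. The open sets $\{(r,s):\|k(r,s)-l(r,s)\|<\varepsilon\}$, for $l\in\Gamma$, cover $G\times G$. By the Lebesgue covering lemma, $L$ has a finite cover by open sets $U_i\sbe L'$ such that each $U_i\times U_j$ lies in one of these sets, say that of $l_{ij}$. Choose $\varphi_i\in C_c(U_i)$ with $\varphi_i\geq0$, $\sum\varphi_i\leq1$, and $\sum\varphi_i=1$ on $L$. Then $\sum_{i,j}\varphi_i(r)\varphi_j(s)l_{ij}(r,s)$ belongs to $\Gamma$, vanishes off $L'\times L'$, and is everywhere within $\varepsilon$ of $k$. Its $\|\cdot\|_2$-distance from $k$ is at most $\varepsilon$ times the measure of $L'$.
\end{proof}

From now on we identify $\kB$ with $A$, the canonical action with $\beta$, and $\Kb(L^2(\B))$ with the ideal $I$. Composition of operators makes $\kB$ act on $L^2(\B)\cong E$, by $(kf)(r)=\int k(r,s)f(s)\dd s$ on kernels and sections. We can now state the theorem in the precise form of \cite[Proposition~3.1, Theorems~3.4 and~3.5]{ABF}.

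\begin{theorem}\label{thm:full}
Let $\B$ be any Fell bundle over $G$. Let $\beta$ be the canonical action on $\kB$ and $\alpha$ its restriction to $\Kb(L^2(\B))$. Let $\LB=(L_t)_{t\in G}$ be $L^2(\B)\times G$ with the product topology and the norm $\|f\delta_t\|=\Delta(t)^{-1/2}\|f\|$. For $a\in\kB$, $b\in B_t$ and $f,g\in C_c(\B)$, put
\begin{align*}
(a\delta_t)(f\delta_r)&=\Delta(t)^{1/2}\beta_{tr}^{-1}(a)f\,\delta_{tr},\\
{}_{\B_\beta}\la f\delta_r,g\delta_s\ra&=\Delta(rs)^{-1/2}\beta_r(k_{f,g})\,\delta_{rs^{-1}},\quad\text{where }k_{f,g}(q,q')=f(q)g(q')^*,\\
(f\delta_r)b&=(fb)\delta_{rt},\quad\text{where }(fb)(q)=f(qt^{-1})b,\\
\la f\delta_r,g\delta_s\ra_\B&=\int f(qr)^*g(qs)\dd q .
\end{align*}
These operations extend to make $\LB$ a weak $\B_\beta$--$\B$ equivalence. The spaces $L_tB_t^*B_t$ form a Banach subbundle of $\LB$, which is a strong $\B_\alpha$--$\B$ equivalence.
\end{theorem}

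\begin{proof}
The map $f\delta_r\mapsto\Delta(r)^{-1/2}\rho_r\hat f$ is an isometric isomorphism of Banach bundles $\LB\to\X$. Transport the structure of Theorem~\ref{thm:weak} along it. The two left operations are then those displayed in the proof of that theorem, with the scalars $\Delta(\cdot)^{-1/2}$ inserted. The image of $f\delta_r$ is the operator sending $h$ to the function $q\mapsto f(qr)h$, and this gives the two right operations. Finally, by \eqref{eq:grading},
\[
X_tB_t^*B_t\sbe EB_t=EB_tB_t^*B_t\sbe X_tB_t^*B_t .
\]
So $L_tB_t^*B_t$ corresponds to $Y_t$, and Theorem~\ref{thm:strong} applies.
\end{proof}

\section{Morita enveloping bundles}\label{sec:enveloping}

We finish with the consequence that gives \cite{ABF} its title. A Fell bundle $\D$ is \emph{saturated} if $D_rD_s=D_{rs}$ for all $r,s$. A saturated $\D$ is a \emph{Morita enveloping bundle} of $\B$ if it has a Fell subbundle $\Cc$, strongly equivalent to $\B$, such that $\Z=\Cc\D$ satisfies $\Z\Z^*=\Cc$ and $\Z^*\Z=\D$. Here the fibre over $t$ of a product of bundles is the closed span of all products of degree $t$. In that case $\Z$ is a weak $\Cc$--$\D$ equivalence.

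We shall use two results on weak equivalences from \cite[Sections~2 and~5]{AF}. The first is that the actions in Definition~\ref{def:equivalence} are associative, commute with each other, and satisfy $\la ax,y\ra_\B=\la x,a^*y\ra_\B$ and ${}_\A\la xb,y\ra={}_\A\la x,yb^*\ra$. The second is that weak equivalence is an equivalence relation. The next proposition is obtained in \cite{ABF} through the kernels of a linking bundle, but it has a direct proof.

\begin{proposition}\label{prop:saturated}
Let $\Z$ be a weak $\Cc$--$\D$ equivalence between saturated Fell bundles. Then $\Z$ is strong. If $\Cc=\B_\gamma$ and $\D=\B_\eta$ for global actions $\gamma$ on $C$ and $\eta$ on $D$, then $\gamma$ and $\eta$ are Morita equivalent. That is, there is a $C$--$D$ imprimitivity bimodule with a continuous linear action $\zeta$ of $G$ such that
\begin{equation}\label{eq:equivariant}
{}_C\la\zeta_tw,\zeta_tw'\ra=\gamma_t({}_C\la w,w'\ra),\qquad
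\la\zeta_tw,\zeta_tw'\ra_D=\eta_t(\la w,w'\ra_D).
\end{equation}
\end{proposition}

\begin{proof}
We have $Z_t=C_eZ_t=C_tC_t^*Z_t\sbe C_tZ_e\sbe Z_t$. Hence
\[
\la Z_t,Z_t\ra_\D=\la Z_e,C_t^*C_tZ_e\ra_\D=\la Z_e,Z_e\ra_\D
\]
does not depend on $t$. By (E3) it equals $D_e=D_t^*D_t$. The left side is symmetric, so $\Z$ is strong. In particular $Z_e$ is a $C_e$--$D_e$ imprimitivity bimodule.

For semidirect products, we want to define $\zeta_t$ on $Z_e$ by
\[
\zeta_t(czd)=(\gamma_t(c)\delta_t)\,z\,(d\delta_{t^{-1}}),\qquad c\in C,\ z\in Z_e,\ d\in D.
\]
Since $(\gamma_t(c)\delta_t)^*(\gamma_t(c')\delta_t)=c^*c'$, the right inner product of two such expressions is
\[
(d\delta_{t^{-1}})^*\la cz,c'z'\ra_D\,(d'\delta_{t^{-1}})=\eta_t(\la czd,c'z'd'\ra_D).
\]
Thus $\zeta_t$ extends to a well-defined linear isometry of $Z_e=CZ_eD$ which satisfies the second identity in \eqref{eq:equivariant}. The first follows in the same way from $(d\delta_{t^{-1}})(d'\delta_{t^{-1}})^*=dd'^*$. The definition gives $\zeta_e=\operatorname{id}$ and $\zeta_t(cwd)=\gamma_t(c)\zeta_t(w)\eta_t(d)$. So, for $w=c'zd'$,
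\[
\zeta_s\zeta_t(cwd)=(\gamma_{st}(c)\delta_s)(\gamma_t(c')\delta_t)\,z\,(d'\delta_{t^{-1}})(\eta_t(d)\delta_{s^{-1}})=\zeta_{st}(cwd).
\]
Hence $\zeta$ is an action. By (E2) the elements $czd$ have continuous orbits, and by density so do all elements of $Z_e$.
\end{proof}

\begin{corollary}
The bundle $\B_\beta$ is a Morita enveloping bundle of $\B$. Morita enveloping bundles of $\B$ are unique up to strong equivalence. If $\B_\gamma$ is one of them, for a global action $\gamma$, then $\gamma$ is Morita equivalent to $\beta$.
\end{corollary}

\begin{proof}
The bundle $\B_\beta$ is saturated, and its subbundle $\B_\alpha$ is strongly equivalent to $\B$ by Theorem~\ref{thm:strong}. The fibres of $\Z=\B_\alpha\B_\beta$ are $Z_t=I\rho_t$. So $Z_rZ_s^*=I\rho_{rs^{-1}}I$ and $Z_r^*Z_{rt}=\beta_{r^{-1}}(I)\rho_t$, which gives $\Z\Z^*=\B_\alpha$ and $\Z^*\Z=\B_\beta$.

Any two Morita enveloping bundles of $\B$ are weakly equivalent to $\B$, and hence to each other. Proposition~\ref{prop:saturated} now gives both uniqueness statements.
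\end{proof}

\begin{thebibliography}{99}

\bibitem{Abadie}
F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. \textbf{197} (2003), 14--67; corrected version at arXiv:math/0007109.

\bibitem{AbadieKernels}
F.~Abadie, \emph{Kernels of Fell bundles tensor products}, arXiv:2412.12440.

\bibitem{ABF}
F.~Abadie, A.~Buss and D.~Ferraro, \emph{Morita enveloping Fell bundles}, Bull. Braz. Math. Soc. (N.S.) \textbf{50} (2019), 3--35. Numbering follows arXiv:1711.03013.

\bibitem{AF}
F.~Abadie and D.~Ferraro, \emph{Equivalence of Fell bundles over groups}, J. Operator Theory \textbf{81} (2019), no.~2, 273--319; arXiv:1711.02577.

\bibitem{BE}
A.~Buss and S.~Echterhoff, \emph{Deformation of Fell bundles}, arXiv:2402.04369.

\bibitem{BMZ}
A.~Buss, R.~Meyer and C.~Zhu, \emph{A higher category approach to twisted actions on \cstar algebras}, Proc. Edinb. Math. Soc. (2) \textbf{56} (2013), 387--426.

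\bibitem{Duwenig}
A.~Duwenig, \emph{The imprimitivity Fell bundle}, arXiv:2311.15021.

\bibitem{ExTwisted}
R.~Exel, \emph{Twisted partial actions: a classification of regular \cstar algebraic bundles}, Proc. London Math. Soc. (3) \textbf{74} (1997), 417--443.

\bibitem{ExNote}
R.~Exel, \emph{A note on the representation theory of Fell bundles}, arXiv:math/9904013.

\bibitem{ExBook}
R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Mathematical Surveys and Monographs, vol.~224, Amer. Math. Soc., Providence, RI, 2017.

\bibitem{FD}
J.~M.~G.~Fell and R.~S.~Doran, \emph{Representations of $*$-algebras, locally compact groups, and Banach $*$-algebraic bundles}, Vols.~1 and~2, Academic Press, Boston, 1988.

\bibitem{IKSW}
M.~Ionescu, A.~Kumjian, A.~Sims and D.~P.~Williams, \emph{A stabilization theorem for Fell bundles over groupoids}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 79--100; arXiv:1512.06046.

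\bibitem{Kumjian}
A.~Kumjian, \emph{Fell bundles over groupoids}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1115--1125; arXiv:math/9607230.

\end{thebibliography}

\end{document}
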